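# A short proof that ideal arrangements are free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Barakat, Cuntz, Hoge and Terao proved that every ideal subarrangement of a Weyl arrangement is free, with exponents given by the dual partition of the height distribution. We give a short, direct proof. We write down a basis by one formula valid in all types, and verify that its members are logarithmic by one application of the Jacobi identity.

## 1. Introduction

Let $V$ be a real vector space of dimension $\ell$, and let $\Phi\subset V^*$ be a reduced crystallographic root system of rank $\ell$, not necessarily irreducible. Fix simple roots $\Delta$ and positive roots $\Phi^+$. The *height* of a root is the sum of its coordinates in the basis $\Delta$. Write $\beta\le\alpha$ if $\alpha-\beta$ is a nonnegative integer combination of simple roots. A subset $I\subseteq\Phi^+$ is an *ideal* if it contains every positive root lying below one of its elements.

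Let $S=\operatorname{Sym}(V^*)$ and identify $\operatorname{Der}S$ with $S\otimes V$, graded by polynomial degree. The *ideal arrangement* $\mathcal A(I)=\{\ker\alpha:\alpha\in I\}$ has the module of logarithmic derivations
$$
D(I)=\{\theta\in\operatorname{Der}S:\ \theta(\alpha)\in S\alpha\ \text{ for all }\alpha\in I\}.
$$
Put $i_0=\ell$, and for $j\ge1$ let $i_j$ be the number of roots of height $j$ in $I$.

**Theorem** ([ABCHT, Theorem 1.1]). *For every ideal $I$ we have $i_0\ge i_1\ge i_2\ge\cdots$, and $D(I)$ has a homogeneous $S$-basis with exactly $i_j-i_{j+1}$ elements of degree $j$ for each $j\ge0$. That is, $\mathcal A(I)$ is free and its exponents are the dual partition of the height distribution of $I$.*

### Previous work

Sommers and Tymoczko [ST] conjectured the theorem and proved it outside types $F_4,E_6,E_7,E_8$. The first general proof, and the simplest earlier one known to me, is that of [ABCHT]. It is an induction on the height of $I$ with four ingredients:

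- a multiple addition theorem for free arrangements;
- a local-global formula for heights, reduced to direct checks in types $A_3,B_3,C_3$;
- a count of the hyperplanes in certain restrictions;
- a result of Panyushev on antichains of roots.

Röhrle [R] and Cuntz, Röhrle and Schauenburg [CRS] proved the stronger property of inductive freeness, using the classification. Explicit bases were given in types $A,B,C,G$ by Abe, Horiguchi, Masuda, Murai and Sato [AHMMS], and in the remaining types by Enokizono, Horiguchi, Nagaoka and Tsuchiya [EHNT]. The general construction in [EHNT] relies on the method of [ABCHT], and the explicit bases in types $E$ and $F$ were obtained by computer.

### What is new

The proof below uses none of the four ingredients above. It has no induction on ideals, no restrictions of arrangements, and no case checks, even in low rank. It does not assume that the Weyl arrangement is free, and it uses no invariant theory. In exchange, it uses the existence of the Lie algebra of $\Phi$ and the weights of $\mathfrak{sl}_2$-modules.

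The proof also gives a type-independent formula for a basis, and identifies $D(I)$ with a centralizer in a quotient of a Borel subalgebra (Section 4). To my knowledge, the argument and these two descriptions for general $I$ are new.

Two ideas are borrowed. The principal $\mathfrak{sl}_2$-triple, and its use in reading the dual partition from the kernel of $\operatorname{ad}e$, are due to Kostant [K]. The deformation $x+e$ of a principal nilpotent element by a variable Cartan element is also well known. Its centralizer in a full Borel subgroup appears, for example, in the work of Yun and Zhu on loop groups [YZ].

## 2. Three textbook facts

**(F1) The Lie algebra of $\Phi$** [H, §§18.4, 25.2]. There is a real Lie algebra
$$
\mathfrak g=V\oplus\bigoplus_{\alpha\in\Phi}\mathbb R e_\alpha
$$
in which $V$ is abelian, $[h,e_\alpha]=\alpha(h)e_\alpha$ for $h\in V$, and $[e_\alpha,e_{-\alpha}]$ is the coroot $\alpha^\vee$. For $\beta\ne-\alpha$, the bracket $[e_\alpha,e_\beta]$ is a multiple of $e_{\alpha+\beta}$ if $\alpha+\beta$ is a root, and is zero otherwise.

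**(F2) Modules over $\mathfrak{sl}_2$** [H, §7.2]. Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$. In a finite-dimensional module, $e$ maps the $m$-eigenspace of $h$ onto the $(m+2)$-eigenspace for every $m\ge0$.

Indeed, we may complexify and decompose into irreducibles. In each irreducible, the image of $e$ contains every weight space except the lowest, whose weight is at most $0$.

**(F3) Saito's criterion** [OT, Theorems 4.19 and 4.23]. If $\theta_1,\dots,\theta_\ell\in D(I)$ are homogeneous, linearly independent over $S$, and have degrees summing to $|I|$, then they form a basis of $D(I)$.

Indeed, the determinant of any $\ell$ elements of $D(I)$ is divisible by each $\alpha\in I$, hence by $Q=\prod_{\alpha\in I}\alpha$. Comparing degrees, $\det(\theta_1,\dots,\theta_\ell)$ is a nonzero constant times $Q$. Cramer's rule then expresses every element of $D(I)$ as an $S$-combination of the $\theta_r$.

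## 3. Proof of the theorem

### The setting

Since $I$ is an ideal, the $e_\alpha$ with $\alpha\in\Phi^+\setminus I$ span a Lie ideal of the Borel subalgebra $V\oplus\bigoplus_{\alpha\in\Phi^+}\mathbb Re_\alpha$. Let $\mathfrak b$ be the quotient. It is a Lie algebra graded by height:
$$
\mathfrak b=\bigoplus_{j\ge0}\mathfrak b_j,\qquad \mathfrak b_0=V,\qquad
\mathfrak b_j=\bigoplus_{\alpha\in I,\ \operatorname{ht}\alpha=j}\mathbb Re_\alpha\quad(j\ge1).
$$
Thus $\dim\mathfrak b_j=i_j$. Put $e=\sum_{\alpha\in\Delta}e_\alpha$, and use the same letter for its image in $\mathfrak b_1$.

**Lemma 1.** *The map $\operatorname{ad}e:\mathfrak b_j\to\mathfrak b_{j+1}$ is surjective for all $j\ge0$.*

*Proof.* Let $h\in V$ satisfy $\alpha(h)=2$ for all $\alpha\in\Delta$. Write $h=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee$ and put $f=\sum_{\alpha\in\Delta}c_\alpha e_{-\alpha}$. A difference of simple roots is never a root, so in $\mathfrak g$ we have
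$$
[e,f]=h,\qquad [h,e]=2e,\qquad [h,f]=-2f.
$$
For $j\geq 0$, the $2j$-eigenspace of $\operatorname{ad}h$ on $\mathfrak g$ is the height $j$ part of the Borel subalgebra. Apply (F2) and pass to the quotient. $\square$

Choose linear maps $\sigma:\mathfrak b_{j+1}\to\mathfrak b_j$, for $j\ge 0$, with $[e,\sigma w]=w$.

Now extend the bracket and $\sigma$ by $S$-linearity to
$$
B=S\otimes\mathfrak b=\bigoplus_{j\ge0}B_j,\qquad B_j=S\otimes\mathfrak b_j,
$$
and put $N=\bigoplus_{j\ge1}B_j$. We write $y_j\in B_j$ for the height $j$ component of $y\in B$.

As an $S$-module, $B_0=S\otimes V=\operatorname{Der}S$. Our bracket is $S$-bilinear and vanishes on $B_0$; it is not the commutator of derivations. In particular $[B,B]\subseteq N$. For $\theta\in B_0$ and $\alpha\in I$ we have
$$
[\theta,e_\alpha]=\theta(\alpha)\,e_\alpha. \tag{1}
$$
Let $x\in B_0$ be the Euler derivation, so that $[x,e_\alpha]=\alpha\, e_\alpha$. Define the $S$-linear map
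$$
T=\operatorname{ad}(x+e):B\to N.
$$
Since $\operatorname{ad}x$ preserves height and $\operatorname{ad}e$ raises it, we have the following observation.

> **(L)** If $0\ne v\in N$ has lowest nonzero component $\sum_{\operatorname{ht}\beta=j}p_\beta e_\beta$, with $p_\beta\in S$, then $Tv$ has lowest nonzero component $\sum_{\operatorname{ht}\beta=j}\beta\,p_\beta e_\beta$. In particular, $T$ is injective on $N$.

### The kernel of $T$ gives logarithmic derivations

**Lemma 2.** *If $y\in B$ and $Ty=0$, then $y_0\in D(I)$.*

We first record how to solve equations involving $T$. Given $z\in\mathfrak b_d$, define $\hat z=\hat z_0+\dots+\hat z_d\in B$ by
$$
\hat z_d=z,\qquad \hat z_{j-1}=-\sigma[x,\hat z_j]\quad(j=d,\dots,1).
$$
For $1\le j\le d$, the height $j$ component of $T\hat z$ is $[x,\hat z_j]+[e,\hat z_{j-1}]=0$. Only the component of height $d+1$ remains, so
$$
T\hat z=[e,z]. \tag{2}
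$$

*Proof of Lemma 2.* Put $\theta=y_0$ and let $\alpha\in I$. By Lemma 1 and (2), there is $u\in B$ with $Tu=e_\alpha$. Set $v=[y,u]\in N$. The Jacobi identity and (1) give
$$
Tv=[Ty,u]+[y,Tu]=[y,e_\alpha]=\theta(\alpha)\,e_\alpha+(\text{terms of greater height}).
$$
If $\theta(\alpha)=0$, there is nothing to prove. Otherwise $v\neq0$ and $\theta(\alpha)e_\alpha$ is the lowest nonzero component of $Tv$. By (L), $\theta(\alpha)$ is divisible by $\alpha$. $\square$

### The basis

By Lemma 1, the kernel of $\operatorname{ad}e$ on $\mathfrak b_j$ has dimension $i_j-i_{j+1}$, which is therefore nonnegative. Choose a basis of each of these kernels. Altogether we get $\sum_j(i_j-i_{j+1})=\ell$ vectors $z^1,\dots,z^\ell$. Their heights $d_1,\dots,d_\ell$ satisfy
$$
\sum_{r}d_r=\sum_{j\ge0}j\,(i_j-i_{j+1})=\sum_{j\ge1}i_j=|I|.
$$
By (2), each $\hat z^r$ lies in $\ker T$. By Lemma 2, its height $0$ component
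$$
\theta_r=(-\sigma\circ\operatorname{ad}x)^{d_r}\,z^r \tag{3}
$$
lies in $D(I)$. It is homogeneous of degree $d_r$, because $\sigma$ has constant matrix entries and $\operatorname{ad}x$ has linear ones.

Suppose that $\sum_r p_r\theta_r=0$ with $p_r\in S$ not all zero. Then $\sum_r p_r\hat z^r$ lies in $N\cap\ker T$, so it vanishes by (L). Let $d$ be the largest $d_r$ with $p_r\ne0$. Taking the component of height $d$ gives $\sum_{d_r=d}p_rz^r=0$, contradicting the linear independence of the $z^r$.

So $\theta_1,\dots,\theta_\ell$ are linearly independent over $S$. By (F3) they form a basis of $D(I)$, and exactly $i_j-i_{j+1}$ of them have degree $j$. This proves the theorem. $\blacksquare$

## 4. What else the proof gives

**Corollary.** *For every ideal $I$, formula (3) gives a basis of $D(I)$, for any choice of $\sigma$ and of the $z^r$ as above. Moreover, $y\mapsto y_0$ is an isomorphism of $S$-modules*
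$$
\{y\in S\otimes\mathfrak b:\ [x+e,y]=0\}\ \xrightarrow{\ \sim\ }\ D(I).
$$

*Proof.* The first statement was just proved. The map takes values in $D(I)$ by Lemma 2, it is injective by (L), and its image contains the basis (3). $\square$

**Example.** Take $I=\Phi^+$ in type $A_3$, with simple roots $a,b,c$ as coordinates on $V$. In terms of matrix units, $e=E_{12}+E_{23}+E_{34}$. The kernel of $\operatorname{ad}e$ has the basis $e,\ E_{13}+E_{24},\ E_{14}$. We may take
$$
\sigma:\quad E_{14}\mapsto E_{24},\quad E_{24}\mapsto E_{34},\quad E_{13}\mapsto -E_{12},\quad
E_{12}\mapsto-\partial_a,\quad E_{23}\mapsto-\partial_b,\quad E_{34}\mapsto-\partial_c.
$$
Formula (3) gives
$$
\begin{aligned}
\theta_1&=a\,\partial_a+b\,\partial_b+c\,\partial_c,\\
\theta_2&=a(a+b)\,\partial_a-c(b+c)\,\partial_c,\\
\theta_3&=c(b+c)(a+b+c)\,\partial_c.
\end{aligned}
$$
The only divisibility that is not immediate is $\theta_2(a+b+c)=(a-c)(a+b+c)$.
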